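\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{On the weakest velocity component and the regularity of the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known one-component criteria of optimal scaling for the Navier--Stokes equations measure the velocity in a direction which is the same at all points of space. We show that the direction may be chosen afresh on every space-time cylinder. Let $\beta^2$ be the smallest eigenvalue of the Reynolds stress on a cylinder of radius $r$. A suitable weak solution is regular wherever the scale-invariant quantity $r\beta$ satisfies a Dini condition. Moreover, a point is regular if and only if $\beta$ stays bounded on cylinders shrinking to that point. Nothing is assumed about the other two eigenvalues. The proof rests on a monotonicity formula for the scaled kinetic energy. We also prove the Serrin-type criteria of Chae--Wolf and Wang--Wu--Zhang for $u\cdot n$, where $n$ is an arbitrary Lipschitz unit vector field, and a version of them for H\"older continuous $n$.

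\noindent{\bf keywords:} Navier--Stokes equations, suitable weak solutions, one velocity component, monotonicity formula
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a domain and $\Omega_T=\Omega\times(0,T)$. The velocity $u=(u_1,u_2,u_3)$ and the pressure $\pi$ of a viscous incompressible fluid satisfy
\begin{equation}\label{nse}
\partial_tu+(u\cdot\nabla)u-\Delta u=-\nabla\pi,\qquad\nabla\cdot u=0\qquad\text{in }\Omega_T .
\end{equation}
Global weak solutions go back to Leray \cite{ler}. By the work of Prodi \cite{prod}, Serrin \cite{ser} and Escauriaza, Seregin and \v Sver\'ak \cite{ess}, they are regular if
\begin{equation}\label{serrin}
u\in L^p(0,T;L^q(\R^3)),\qquad \frac2p+\frac3q\le1 .
\end{equation}
With equality, this condition is invariant under the scaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$.

Neustupa and Penel \cite{np} discovered that a condition on $u_3$ alone is enough. After several improvements of the exponents (cf.\ \cite{ct,zp}), Chae and Wolf \cite{cw} proved regularity for $u_3\in L^p(0,T;L^q)$ with $\frac2p+\frac3q<1$. Wang, Wu and Zhang \cite{wwz} reached equality, with the Lorentz space $L^{p,1}$ in time. For scale-invariant conditions on $u_3$ in Sobolev and Besov spaces see \cite{cz,hllz,lyz,gxz}. In all these criteria the distinguished direction is independent of $x$; in \cite{lz} it may depend on $t$. The local criteria of \cite{krz,kn} use only one cylinder or one point, but their thresholds depend on a scale-invariant bound for the whole solution.

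The equations have no preferred direction, and a flow close to a singularity could change its orientation from place to place and from scale to scale. For the vorticity, criteria which allow a variable orientation are well known \cite{cf,bb,mil}; see also \cite{lrt}, and \cite{vas} for the direction of the velocity. The purpose of this paper is to prove that, in the one-component problem, it is enough for the flow to have \emph{some} weak component on each cylinder.

\vspace{0.2cm}
We write $z=(x,t)$, $x=(x_h,x_3)$ and $d(z,z')=|x-x'|+|t-t'|^{1/2}$. The ball with center $x$ and radius $r$ is $B(x,r)$, and $Q(z,r)=B(x,r)\times(t-r^2,t)$. The letter $c$ denotes constants which are independent of the solution, and $C$ denotes constants which may depend on it.

\begin{defin}
A pair $(u,\pi)$ is a \emph{suitable weak solution} in $\Omega_T$ if, locally in $\Omega_T$, $u\in L^\infty_tL^2_x\cap L^2_tW^{1,2}_x$ and $\pi\in L^{3/2}$, if \eqref{nse} holds in the sense of distributions, and if
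\begin{equation}\label{lei}
\int|u(t)|^2\phi(t)+2\int_0^t\!\!\int|\nabla u|^2\phi\le\int_0^t\!\!\int\Big(|u|^2(\partial_t+\Delta)\phi+(|u|^2+2\pi)u\cdot\nabla\phi\Big)
\end{equation}
for all nonnegative $\phi\in C_c^\infty(\Omega_T)$ and almost all $t$. A point is \emph{regular} if $u$ is essentially bounded in a neighborhood of it, and \emph{singular} otherwise.
\end{defin}

\begin{defin}
Given a ball $B$ and an interval $I$, we set
\[
\beta(B,I)=\min_{|e|=1,\ a\in\R}\bigg(\frac1{|B||I|}\int_I\int_B|u\cdot e-a|^2\,dx\,dt\bigg)^{1/2}.
\]
For $\sigma>3$ and $0<r<1$ we define
\[
\beta_\sigma(z,r)=\sup\big\{\beta(B(x,r),I)\;:\;I\subset(t-r^2,t),\ |I|\ge r^\sigma\big\}.
\]
\end{defin}

Thus $\beta(B,I)^2$ is the smallest eigenvalue of the Reynolds stress, that is, of the covariance matrix of $u$ on $B\times I$. The product $r\beta(B(x,r),I)$ is invariant under rotations and under the scaling. The restriction $|I|\ge r^\sigma$ only makes the hypotheses below weaker.

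We begin with the result for the Cauchy problem.

\begin{thm}\label{thmG}
Let $u$ be a Leray weak solution in $\R^3\times(0,T)$ with divergence free initial data $u_0\in L^2\cap L^3$. Let $n:\R^3\times[0,T]\to\R^3$ satisfy $|n|=1$ and $|n(z)-n(z')|\le K\,d(z,z')^\alpha$. Then $u$ is regular in $\R^3\times(0,T]$ in each of the following cases:
\begin{itemize}
\item[(a)] $\alpha=1$ and $u\cdot n\in L^p(0,T;L^q(\R^3))$ with $\frac2p+\frac3q<1$;
\item[(b)] $\alpha=1$ and $u\cdot n\in L^{p,1}(0,T;L^q(\R^3))$ with $\frac2p+\frac3q=1$, $3<q<\infty$;
\item[(c)] $\alpha>\frac12$ and $u\cdot n\in L^p(0,T;L^q(\R^3))$ with $\frac3p+\frac3q<1$.
\end{itemize}
\end{thm}

For constant $n$, cases (a) and (b) are the theorems of \cite{cw} and \cite{wwz}. The general case cannot be reduced to them by a change of variables. For instance, no surface is orthogonal to $n=(\cos x_3,\sin x_3,0)$.

Case (c) is a consequence of our main result, in which no field of directions is given at all.

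\begin{thm}\label{thmM}
Let $(u,\pi)$ be a suitable weak solution in $\Omega_T$, and let $z_0\in\Omega_T$.

1. The point $z_0$ is regular if and only if
\begin{equation}\label{cond1}
\limsup_{r\searrow0}\beta_4(z_0,r)<\infty .
\end{equation}

2. Let $\sigma>3$, $0<R<1$ and $Q(z_0,R)\subset\Omega_T$. Suppose that
\begin{equation}\label{cond2}
r\beta_\sigma(z,r)\le\theta(r)\qquad\text{whenever }Q(z,r)\subset Q(z_0,R),
\end{equation}
where $\theta$ is nondecreasing and $\int_0^1\theta(r)^{1/3}\frac{dr}r<\infty$. Then $z_0$ is regular.
\end{thm}

Cases (a) and (b) follow from a criterion at a single point.

\begin{thm}\label{thmL}
Let $(u,\pi)$ be a suitable weak solution in $\Omega_T$, let $z_0\in\Omega_T$ and $Q(z_0,R)\subset\Omega_T$. Suppose that for some unit vector $e$
\begin{equation}\label{cond3}
|u(z)\cdot e|\le g(z)+K\,d(z,z_0)\,|u(z)|\qquad\text{for a.e. }z\in Q(z_0,R),
\end{equation}
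where $g\in L^{p,1}(t_0-R^2,t_0;L^q(B(x_0,R)))$, $\frac2p+\frac3q=1$ and $3<q<\infty$. Then $z_0$ is regular.
\end{thm}

\begin{rem}
In Theorem \ref{thmM} the minimizing directions of different cylinders are not assumed to be related, and no scale-invariant bound is assumed for the other two components. Statement 1 describes the singular set exactly, using only balls centered at the point in question. Statement 2 has the natural scaling and applies, for example, with $\theta(r)=|\log r|^{-4}$ for small $r$.
\end{rem}

In particular, near a singularity the directions of the large velocities cannot stay too close to great circles of the unit sphere.

\begin{cor}\label{cor}
Let $(u,\pi)$ be a suitable weak solution in $\Omega_T$, let $z_0\in\Omega_T$, $Q(z_0,R)\subset\Omega_T$, $K>0$ and $\alpha>\frac12$. Suppose that for every $Q(z,r)\subset Q(z_0,R)$ there is a unit vector $e=e(z,r)$ such that
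\[
|u\cdot e|\le Kr^\alpha|u|\qquad\text{a.e. on }Q(z,r)\cap\{|u|>K\}.
\]
Then $z_0$ is regular.
\end{cor}

\begin{rem}
The proof of Theorem \ref{thmM} uses the momentum equation where earlier proofs use the smallness of an energy flux. If one component vanishes, then a certain radially weighted energy, divided by the radius, is nondecreasing in the radius (Lemma \ref{lemM}). The weight does not depend on which component vanishes, and this is why the direction may change from one step of the iteration to the next. Testing the equations with a gradient field to obtain a sign is an idea of Seregin and \v Sver\'ak \cite{ss}, who needed a one-sided bound for the pressure; see also \cite{chae}. Our test field is solenoidal, so the pressure does not enter the formula. The proof of Theorem \ref{thmL} is an adaptation of the method of Chae and Wolf \cite{cw}, who introduced the one-dimensional heat kernel as a test function, and of its Lorentz refinement \cite{wwz}.

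We do not settle the equality case $u_3\in L^p(0,T;L^q)$, $\frac2p+\frac3q=1$, and we do not know whether the Dini condition can be replaced by smallness.
\end{rem}

\section{Proof of Theorem \ref{thmG} and Corollary \ref{cor}}

{\bf Proof of Theorem \ref{thmG}}: Let $T_*$ be the maximal time of existence of the smooth solution with data $u_0$ \cite{kato}, and assume $T_*\le T$. By weak-strong uniqueness, $u$ coincides on $(0,T_*)$ with this solution and with a global suitable weak solution \cite{ckn}, which we again call $u$. The hypotheses will be used only for $t<T_*$. We claim that every point $z_0=(x_0,T_*)$ is regular.

In case (b) we apply Theorem \ref{thmL} with $e=n(z_0)$ and $g=|u\cdot n|$. In case (a) we choose $3<q_0<\infty$ and $p_0<p$ with $q_0\le q$ and $\frac2{p_0}+\frac3{q_0}=1$. On a bounded cylinder $L^p_tL^q_x\subset L^{p_0,1}_tL^{q_0}_x$, so Theorem \ref{thmL} applies again.

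In case (c) we choose $\sigma>3$ with $\frac\sigma p+\frac3q<1$. Taking $e=n(z)$ and $a=0$ in the definition of $\beta$, we get from H\"older's inequality and the energy inequality
\[
r\beta_\sigma(z,r)\le c\,r^{1-\frac\sigma p-\frac3q}\|u\cdot n\|_{L^p(0,T;L^q)}+cKr^{\alpha-\frac12}\|u_0\|_{L^2}.
\]
Hence statement 2 of Theorem \ref{thmM} applies, and the claim is proved.

For large $|x|$ the solution is bounded up to time $T_*$ by the $\varepsilon$-regularity theorem of \cite{ckn}, since $u\in L^3$ and $\pi\in L^{3/2}$ on $\R^3\times(0,T_*)$. Therefore $u$ is bounded in $\R^3\times(T_*/2,T_*)$, which contradicts the maximality of $T_*$. \hfill$\Box$

\vspace{0.3cm}
{\bf Proof of Corollary \ref{cor}}: After decreasing $R$ we have $R<1$ and $u\in L^\infty_tL^2_x(Q(z_0,R))$. Since $|u\cdot e|\le K+Kr^\alpha|u|$ in $Q(z,r)$, it follows that $r\beta_4(z,r)\le Kr+Cr^{\alpha-1/2}$. This is \eqref{cond2}. \hfill$\Box$

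\section{Proof of Theorem \ref{thmM}}\label{secM}

Two published results are used in this section.
\begin{itemize}
\item[(R1)] The singular set of a suitable weak solution is relatively closed and has one-dimensional parabolic Hausdorff measure zero \cite{ckn}.
\item[(R2)] For every $M>0$ there is $\varepsilon(M)>0$ with the following property. If $(u,\pi)$ is suitable in a neighborhood of $\overline{Q(z_0,r)}$ and
\[
r^{-2}\int_{Q(z_0,r)}\big(|u|^3+|\pi|^{3/2}\big)\le M,\qquad r^{-2}\int_{Q(z_0,r)}|u_3|^3\le\varepsilon(M),
\]
then $z_0$ is regular \cite[Theorem 2.1]{krz}.
\end{itemize}

Let $f(s)=\exp(-2/(1-s))$ for $s<1$ and $f(s)=0$ for $s\ge1$. This function is smooth, and $f'\le0\le f''$ on $[0,\infty)$. We set $W(x)=f(|x|^2)$. The center is fixed in each argument below and is suppressed from the notation, so that
\[
B_r=B(0,r),\qquad \cE(r,t)=\frac1r\int|u(x,t)|^2W(x/r)\,dx .
\]
Fix a nonnegative $\gamma\in C_c^\infty(-1,-\frac12)$ with integral one. For $I=(t_1-\tau,t_1)$ we put
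\[
I^+=(t_1-\tau/2,t_1),\qquad\gamma_I(t)=\tau^{-1}\gamma\big((t-t_1)/\tau\big),\qquad\langle G\rangle_I=\int\gamma_IG\,dt .
\]
The key to the proof is the following monotonicity formula.

\begin{lem}\label{lemM}
Let $u$ be a weak solution of \eqref{nse} in $B_r\times I$, where $|I|=\tau\le r^2$. Assume that $\int_{B_r}|u(t)|^2\le Ar$ for a.e.\ $t\in I$. Then
\[
\langle\cE(r/2,\cdot)\rangle_I\le\langle\cE(r,\cdot)\rangle_I+c\,r\beta(B_r,I)\Big(A^{1/2}+\frac{r^2}\tau\Big).
\]
\end{lem}

{\bf Proof}: By scaling and rotation we may assume that $r=1$ and that the minimum defining $\beta=\beta(B_1,I)$ is attained at $e=e_3$. The corresponding $a$ is the mean of $u_3$, so $|a|\le cA^{1/2}$. Put $v=u-ae_3=(u_h,w)$.

1. {\it The test field.} Let $F(s)=-\int_s^1f$ and
\[
\Xi=\tfrac12x_3F(|x|^2),\qquad\varphi=\nabla\partial_3\Xi-(\Delta\Xi)e_3,\qquad\Psi=W+x\cdot\nabla W=f+2|x|^2f' .
\]
These functions are smooth and supported in $\overline{B_1}$, and $\nabla\cdot\varphi=0$. The horizontal part of $\varphi$ is $\varphi_h=(f+2x_3^2f')x_h$. Hence, for every horizontal vector $\xi$,
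\begin{align}
\xi\otimes\xi:\nabla\varphi-\Psi|\xi|^2
&=(f+2x_3^2f'-\Psi)|\xi|^2+2(f'+2x_3^2f'')(\xi\cdot x)^2\notag\\
&=-2f'\big(|x_h|^2|\xi|^2-(\xi\cdot x)^2\big)+4x_3^2f''(\xi\cdot x)^2\ge0 .\label{sign}
\end{align}
For $\frac12\le\rho<1$ we write $\varphi_\rho(x)=\rho\varphi(x/\rho)$ and $\Psi_\rho(x)=\Psi(x/\rho)$. Inequality \eqref{sign} holds for this pair as well. Now $\varphi_\rho$ is the sum of a gradient and a vertical field, both compactly supported, and $\int\varphi_\rho=0$. As $\nabla\cdot v=0$, it follows that
\begin{equation}\label{lin}
\Big|\int u\cdot\partial^\nu\varphi_\rho\Big|=\Big|\int v\cdot\partial^\nu\varphi_\rho\Big|\le c\int_{B_1}|w|\qquad\text{for }|\nu|\le2 .
\end{equation}

2. {\it The estimate.} We have $|u|^2=|u_h|^2+w^2+2aw+a^2$ and $\int\Psi=-2\int W<0$. Together with \eqref{sign} this gives
\[
\int|u|^2\Psi_\rho\le\int v\otimes v:\nabla\varphi_\rho+c\int_{B_1}(|v|+|a|)|w| .
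\]
Using $\nabla\cdot v=0$ once more, we find
\[
\int v\otimes v:\nabla\varphi_\rho=\int u\otimes u:\nabla\varphi_\rho-a\int v\cdot\partial_3\varphi_\rho .
\]
Testing \eqref{nse} with the solenoidal field $\gamma_I\varphi_\rho$ yields
\[
\Big\langle\int u\otimes u:\nabla\varphi_\rho\Big\rangle_I=-\int_I\int\big(\gamma_I'\,u\cdot\varphi_\rho+\gamma_I\,u\cdot\Delta\varphi_\rho\big).
\]
We combine these three relations with \eqref{lin} and the bounds $\gamma_I\le c/\tau$, $|\gamma_I'|\le c/\tau^2$. By the Cauchy--Schwarz inequality,
\[
\Big\langle\int|u|^2\Psi_\rho\Big\rangle_I\le c\beta\big(A^{1/2}+\tau^{-1}\big).
\]
Since $\partial_\rho\cE(\rho,t)=-\rho^{-2}\int|u|^2\Psi_\rho$, the claim follows by integration over $\rho\in(\frac12,1)$. \hfill$\Box$

\vspace{0.3cm}
We next prepare the use of the energy inequality. Let $B_*$ be a ball and $I_*$ an interval such that $\overline{B_*\times I_*}\subset\Omega_T$, and let $B_*'$ be a smaller concentric ball. We set
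\begin{equation}\label{setup}
\begin{gathered}
E=\esssup_{I_*}\int_{B_*}|u|^2+\int_{I_*}\int_{B_*}|\nabla u|^2,\\
\pi_0=\sum_{i,k}R_iR_k(u_iu_k1_{B_*}),\qquad h(t)=\|\nabla(\pi-\pi_0)(t)\|_{L^\infty(B_*')},\qquad H=\int_{I_*}h\,dt,
\end{gathered}
\end{equation}
where $R_i$ are the Riesz transforms. The difference $\pi-\pi_0$ is harmonic in $B_*$ and belongs to $L^{3/2}(B_*\times I_*)$. Therefore $h\in L^{3/2}(I_*)$.

Suppose that $B_{2r}\times I\subset B_*'\times I_*$, that $A\ge1$, and that
\begin{equation}\label{outer}
\int_{B_\rho\cap B_*}|u(t)|^2\le A\rho\qquad\text{for all }\rho\ge r\text{ and a.e. }t\in I .
\end{equation}
Lemma \ref{lemA1} in the appendix shows that, for a.e.\ $t\in I^+$,
\begin{equation}\label{energy}
\cE(r,t)+\frac2r\int_{I^+\cap(0,t)}\int|\nabla u|^2W(x/r)\le\langle\cE(r,\cdot)\rangle_I+c\Big(G+A^{3/2}\frac{|I|}{r^2}+HA^{1/2}r\Big),
\end{equation}
where
\[
G=A^{1/2}r^{-3/2}\int_I\|u\|_{L^4(B_{2r})}^2\,dt .
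\]
We shall also need the Gagliardo--Nirenberg inequality
\begin{equation}\label{gn}
\|u\|_{L^4(B_{2r})}^2\le c\|u\|_{L^2(B_{2r})}^{1/2}\|\nabla u\|_{L^2(B_{2r})}^{3/2}+cr^{-3/2}\|u\|_{L^2(B_{2r})}^2 .
\end{equation}

The iteration alternates between \eqref{energy}, which advances the time, and Lemma \ref{lemM}, which halves the radius. Let $r_j=2^{-j}r_0$, and let $1\le\lambda_0\le\lambda_1\le\dots$ be numbers to be chosen. For a given final time $t_1$ we put
\[
I_j=(t_1-r_j^2/\lambda_j,\,t_1),\qquad\beta_j=\beta(B_{r_{j-1}},I_j),
\]
\[
G_j=A^{1/2}r_j^{-3/2}\int_{I_j}\|u\|^2_{L^4(B_{2r_j})}dt,\qquad D_j=\int_{I_j}\int_{B_{4r_j}}|\nabla u|^2,
\]
\[
e_j=\esssup_{I_j^+}\cE(r_j,\cdot)+\frac1{r_j}\int_{I_j^+}\int|\nabla u|^2W(x/r_j).
\]
Note that $I_{j+1}\subset I_j^+$.

\begin{lem}\label{lemI}
Let $B_{4r_0}\times I_0\subset B_*'\times I_*$ and $A\ge\max\{1,E/r_0\}$. Let $k\ge0$, and assume that $e_i\le A$ for $0\le i<k$. Then for $0\le j\le k$
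\begin{equation}\label{Ia}
\int_{B_\rho\cap B_*}|u(t)|^2\le cA\rho\quad(\rho\ge r_j,\ \text{a.e. }t\in I_j),\qquad D_j\le cAr_j .
\end{equation}
Furthermore, with an absolute constant $c_0$,
\begin{equation}\label{Ib}
e_k\le c_0\bigg\{\frac E{r_0}+HA^{1/2}r_0+\sum_{j=0}^k\Big(G_j+\frac{A^{3/2}}{\lambda_j}\Big)+\sum_{j=1}^kr_j\beta_j\big(A^{1/2}+\lambda_j\big)\bigg\}.
\end{equation}
\end{lem}

{\bf Proof}: If $\rho>r_0/2$, the first bound in \eqref{Ia} follows from $E\le Ar_0$. Otherwise $r_i/4<\rho\le r_i/2$ for some $0\le i<j$. Then $I_j\subset I_i^+$ and $W(x/r_i)\ge f(1/4)$ on $B_\rho$, so the bound follows from $e_i\le A$. The estimate for $D_j$ is obtained in the same way, with $\rho=4r_j$.

Let $m_j=\langle\cE(r_j,\cdot)\rangle_{I_j}$ and $F_j=c(G_j+A^{3/2}/\lambda_j+HA^{1/2}r_j)$. By \eqref{Ia} we may use \eqref{energy} on $I_j$ for $j\le k$. This gives
\[
e_j\le2(m_j+F_j),\qquad\langle\cE(r_j,\cdot)\rangle_{I_{j+1}}\le m_j+F_j .
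\]
Lemma \ref{lemM} on $B_{r_j}\times I_{j+1}$ then yields
\[
m_{j+1}\le m_j+F_j+c\,r_{j+1}\beta_{j+1}\big(A^{1/2}+\lambda_{j+1}\big).
\]
Summing over $j<k$ and using $m_0\le cE/r_0$, we obtain \eqref{Ib}. \hfill$\Box$

\vspace{0.3cm}
The last ingredient converts a bound for the scaled energy into regularity.

\begin{lem}\label{lemT}
Let $(u,\pi)$ be suitable in $\Omega_T$ and $z_0\in\Omega_T$. Then $z_0$ is regular, provided that
\[
\limsup_{r\searrow0}\ \esssup_{t\in(t_0-r^2,t_0)}\frac1r\int_{B(x_0,r)}|u(t)|^2<\infty,\qquad\liminf_{r\searrow0}\,r\beta\big(B(x_0,r),(t_0-r^2,t_0)\big)=0 .
\]
\end{lem}

{\bf Proof}: Let $z_0=(0,0)$ and $Q_r=Q(z_0,r)$, and take $B_*$ centered at $0$ and $I_*\ni0$. There is $A\ge1$ such that \eqref{outer} holds with $I=(-r^2,0)$ for all small $r$. Put $\delta(r)=r^{-1}\int_{Q_r}|\nabla u|^2$. From \eqref{energy} and \eqref{gn} we get
\[
\delta(r/2)\le C\big(1+\delta(2r)^{3/4}\big).
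\]
Hence $\delta$ is bounded for small $r$, and Sobolev's inequality gives $\int_{Q_r}|u|^{10/3}\le Cr^{5/3}$. Let $\pi_r(t)$ be the mean of $\pi(t)$ over $B_r$. The decomposition \eqref{split} shows that
\[
r^{-2}\int_{Q_r}\big(|u|^3+|\pi-\pi_r|^{3/2}\big)\le C .
\]

Let $e$ and $a$ realize $\beta(B_r,(-r^2,0))$. Then $|a|r\le C_1$, with $C_1$ independent of $r$. Interpolating between $L^2$ and $L^{10/3}$, we see that $r^{-2}\int_{Q_r}|u\cdot e-a|^3\to0$ along a sequence of radii. The pair
\[
\tilde u(x,t)=u(x+ate,t)-ae,\qquad\tilde\pi(x,t)=\pi(x+ate,t)-\pi_r(t)
\]
is again a suitable weak solution. With $\mu=(1+C_1)^{-1}$, the map $(x,t)\mapsto(x+ate,t)$ sends $Q_{\mu r}$ into $Q_r$. After a rotation taking $e$ to $e_3$, the pair $(\tilde u,\tilde\pi)$ thus satisfies the first condition of (R2) on $Q_{\mu r}$ with a fixed $M$. It also satisfies the second one if $r$ is a sufficiently small member of the sequence. \hfill$\Box$

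\vspace{0.4cm}
{\bf Proof of Theorem \ref{thmM}.} {\it Proof of the first statement.} Necessity is clear, because $\beta(B,I)\le\|u\|_{L^\infty(B\times I)}$. Conversely, let $z_0=(0,0)$ and suppose that $\beta_4(z_0,r)\le b$ for all small $r$. We take $B_*$ centered at $0$ and $I_*\ni0$. Fix $\Lambda$ and then $\kappa>0$ such that
\[
\Lambda\ge\max\{1,E,4c_0E\},\qquad\kappa\Lambda^2\le\tfrac1{16},\qquad16c_0b\kappa\Lambda\le1 .
\]
For small $r_0$ we choose
\[
A=\Lambda/r_0,\qquad\lambda_j=\kappa A^22^{j/2}.
\]
Let $N\ge1$ and $t_1\in(-r_N^2,0]$. We show by induction that $e_k\le A$ for $0\le k\le N$. Below, $o(1)$ denotes quantities which tend to zero with $r_0$, uniformly in $k$, $N$ and $t_1$.

For $1\le j\le N$ we have $I_j\subset(-r_{j-1}^2,0)$ and $|I_j|\ge r_j^4/(\kappa\Lambda^2)\ge r_{j-1}^4$. Therefore $\beta_j\le b$, and
\[
\sum_{j=1}^kr_j\beta_j(A^{1/2}+\lambda_j)\le br_0A^{1/2}+4b\kappa\Lambda A .
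\]
Let $\eta=\int_{-2r_0^2}^0\int_{B_*}|\nabla u|^2$, so that $\eta=o(1)$. By \eqref{Ia} we have $D_j/(Ar_j)\le\min\{c,2^j\eta\}$. Using \eqref{gn}, \eqref{Ia} and H\"older's inequality, we get
\begin{align*}
G_j&\le cA^{3/2}\lambda_j^{-1/4}\Big(\frac{D_j}{Ar_j}\Big)^{3/4}+\frac{cA^{3/2}}{\lambda_j}\\
&\le cA\kappa^{-1/4}2^{-j/8}\min\{1,2^j\eta\}^{3/4}+\frac{cA^{3/2}}{\lambda_j}.
\end{align*}
Since $\sum_jA^{3/2}/\lambda_j\le4\kappa^{-1}A^{-1/2}$, dominated convergence gives $\sum_jG_j=A\,o(1)$. Now \eqref{Ib} implies
\[
e_k\le c_0A\big(E/\Lambda+4b\kappa\Lambda+o(1)\big)\le A,
\]
provided that $r_0$ is fixed small enough. This closes the induction.

As $t_1$ is arbitrary, $\cE(r_N,t)\le A$ for a.e.\ $t\in(-r_N^2,0)$ and every $N\ge1$. This is the first hypothesis of Lemma \ref{lemT}, and the second follows from \eqref{cond1}. Hence $z_0$ is regular.

\vspace{0.3cm}
{\it Proof of the second statement.} We may assume that $\overline{Q(z_0,R)}\subset\Omega_T$. Replacing $\theta(r)$ by $\max\{\theta(r),r^{\sigma-3}\}$, we may also assume that $\theta(r)\ge r^{\sigma-3}$. Suppose that $z_0$ is singular.

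1. {\it Choice of a first singular time.} We localize as in \cite{np}. Let $S$ be the set of singular points in $\overline{Q(z_0,R)}$. By (R1), the images of $S$ under $z\mapsto|x-x_0|$ and $z\mapsto t$ are compact null sets. Hence there are $0<\rho_1<\rho_2<R$ and $s_0\in(t_0-R^2,t_0)$ such that no point of $S$ satisfies $\rho_1\le|x-x_0|\le\rho_2$ or $t=s_0$. Among the points of $S$ with $|x-x_0|<\rho_1$ and $t>s_0$, let $z_*=(x_*,t_*)$ have the least time. In \eqref{setup} we take
\[
B_*=B(x_0,\rho_2),\qquad B_*'=B\big(x_0,\tfrac12(\rho_1+\rho_2)\big),\qquad I_*=(s_0,t_*).
\]
Then $u$ is bounded on $(B_*\setminus B(x_0,\rho_1))\times I_*$, and on $B_*\times(s_0,t)$ for each $t<t_*$. Consequently
\[
M(t)=\sup_{x\in\R^3,\ \rho>0}\ \esssup_{s\in(s_0,t)}\frac1\rho\int_{B(x,\rho)\cap B_*}|u(s)|^2
\]
is finite and nondecreasing on $I_*$. If $M$ is bounded, then Lemma \ref{lemT} and \eqref{cond2} show that $z_*$ is regular, which is a contradiction. It remains to exclude that $M(t)\to\infty$ as $t\nearrow t_*$.

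2. {\it Choice of an almost extremal ball.} Assume this is the case, and put $A=M(t)$ with $t$ close to $t_*$. Below, $o(1)$ refers to the limit $t\nearrow t_*$ and is uniform in $k$. There are a ball $B(x_1,\rho)$ and a set $J\subset(s_0,t)$ of positive measure such that
\begin{equation}\label{record}
\int_{B(x_1,\rho)\cap B_*}|u(s)|^2>\tfrac12A\rho\qquad\text{for }s\in J .
\end{equation}
In particular, $\rho\le2E/A$. Let $t_1=\esssup J$. The boundedness properties in step 1 show that, for large $A$, the ball $B(x_1,\rho)$ meets $B(x_0,\rho_1)$ and $t_1>\frac12(s_0+t_*)$. From now on the center is $x_1$.

3. {\it The iteration.} Let $c_1=f(1/4)/16$, and fix $\Lambda\ge\max\{1,4E,2c_0E/c_1\}$. We choose
\[
r_0=\Lambda/A,\qquad\theta_j=\theta(2r_j),\qquad\lambda_j=A\theta_j^{-2/3}.
\]
For large $A$ we have $\theta_j\le1$ and $Q((x_1,t_1),4r_0)\subset B_*'\times I_*$. The Dini condition gives $\sum_j\theta_j^{1/3}=o(1)$. Since $A\le\Lambda/r_j$,
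\[
|I_j|\ge\Lambda^{-1}r_j^3(2r_j)^{\frac23(\sigma-3)}\ge(2r_j)^\sigma
\]
for large $A$. Thus \eqref{cond2} yields $r_j\beta_j\le\theta_j$, and therefore
\[
r_j\beta_j(A^{1/2}+\lambda_j)\le2A\theta_j^{1/3},\qquad A^{3/2}/\lambda_j\le A\theta_j^{1/3}.
\]

Suppose that $e_i\le A$ for $i<k$, and let $j\le k$. By the definition of $A$, Lemma \ref{lemA2} applies to $u(s)$ on $B_{4r_j}$ for a.e.\ $s\in I_j$. Together with \eqref{Ia} it gives
\[
G_j\le cAr_j^{-3/2}|I_j|^{1/2}D_j^{1/2}+\frac{cA^{3/2}}{\lambda_j}\le cA^{3/2}\lambda_j^{-1/2}=cA\theta_j^{1/3}.
\]
Inserting these estimates into \eqref{Ib}, we find for large $A$
\[
e_k\le c_0A\big(E/\Lambda+o(1)\big)\le c_1A\le A .
\]
By induction, $e_k\le c_1A$ for all $k\ge0$.

On the other hand, $\rho\le r_0/2$, so there is $k\ge0$ with $2\rho\le r_k<4\rho$. The set $J\cap I_k^+$ has positive measure, and on it \eqref{record} gives
\[
\cE(r_k,s)\ge f(1/4)\frac{A\rho}{2r_k}\ge2c_1A .
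\]
This contradiction completes the proof. \hfill$\Box$

\section{Proof of Theorem \ref{thmL}}\label{secL}

We may assume that $z_0=(0,0)$, $e=e_3$, $g\ge0$, $R<1$ and $\overline{Q(z_0,R)}\subset\Omega_T$. In \eqref{setup} we take $B_*=B_R$, $B_*'=B_{R/2}$ and $I_*=(-R^2,0)$. For $r_j=2^{-j}r_0$ with $r_0$ small we put
\[
U_j=\{|x_h|<r_j^{1/2},\ |x_3|<r_j\},\qquad Q_j=U_j\times(-r_j^2,0),
\]
\[
E_j=\esssup_{(-r_j^2,0)}\int_{U_j}|u|^2+\int_{Q_j}|\nabla u|^2,\qquad g_j=r_j^{-3/q}\|g\|_{L^2(-r_j^2,0;L^q(B_R))} .
\]
The boxes of \cite{cw} have a fixed horizontal radius. We use the radius $r_j^{1/2}$ because it balances the horizontal energy flux against the vertical flux caused by the last term in \eqref{cond3}.

Let $g^*$ be the decreasing rearrangement of $t\mapsto\|g(t)\|_{L^q(B_R)}$. Then $g_j\le r_j^{-3/q}\sum_{k\ge j}r_kg^*(r_{k+1}^2)$. Exchanging the order of summation, we get
\begin{equation}\label{lorentz}
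\sum_{j\ge0}g_j\le c\sum_{k\ge0}r_k^{2/p}g^*(r_{k+1}^2)\le c\int_0^{r_0^2}s^{1/p}g^*(s)\frac{ds}s=o(1).
\end{equation}
Here and below $o(1)$ refers to $r_0\to0$ and is uniform in the indices.

Let $A=\Lambda/r_0$, where $\Lambda\ge\max\{1,4E\}$ will be fixed later. We claim that
\begin{equation}\label{claim}
E_N\le Ar_N\qquad\text{for all }N\ge0 .
\end{equation}
This is clear for $N\le2$. Let $N\ge3$, and assume \eqref{claim} for all smaller indices.

1. {\it The test function.} Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $t\le0$ we set $s=r_N^2-t$, $\varrho=(x_3^2+s)^{1/2}$ and
\[
\psi=s^{-1/2}e^{-x_3^2/(4s)}\chi(|x_h|^4/s),\qquad\eta_j=\chi(16\varrho^2/r_j^2).
\]
The product of the first two factors of $\psi$ is annihilated by $\partial_t+\partial_3^2$, and the third factor is nonincreasing in $t$. Hence
\[
\psi\le c\varrho^{-1},\quad|\partial_3\psi|\le c\varrho^{-2},\quad|\nabla_h\psi|\le c\varrho^{-3/2},\quad(\partial_t+\Delta)\psi\le c\varrho^{-2}.
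\]
Since $\eta_{N-1}=0$, we can write $\phi:=\psi\eta_0=\sum_{j=0}^{N-2}\phi_j$ with $\phi_j=\psi(\eta_j-\eta_{j+1})$. For $t<0$ the function $\phi_j$ is supported in $Q_j\cap\{\varrho\ge r_j/8\}$. Therefore
\[
0\le\phi_j\le cr_j^{-1},\qquad(\partial_t+\Delta)\phi\le cr_0^{-3}1_{Q_0}+c\sum_{j=0}^{N-2}r_j^{-2}1_{Q_j},
\]
and, by \eqref{cond3},
\[
|u\cdot\nabla\phi_j|\le cr_j^{-2}|u_3|+cr_j^{-3/2}|u|\le cr_j^{-2}g+Cr_j^{-3/2}|u| .
\]
Moreover, $r_N\phi$ is bounded below on $Q_N$ by a positive absolute constant.

We insert $\phi$ into \eqref{lei} and integrate by parts in the term containing $\pi-\pi_0$. With $P=|u|^2+|\pi_0|$, this gives
\begin{equation}\label{slab}
\frac{E_N}{r_N}\le\frac{cE}{r_0}+C\sum_{j=0}^{N-2}\bigg(E_j+r_j^{-1}\int_{Q_j}h|u|+r_j^{-2}\int_{Q_j}Pg+r_j^{-3/2}\int_{Q_j}P^{3/2}\bigg).
\end{equation}

2. {\it Estimation of the sum.} Since $|U_j|=cr_j^2$, the first two terms are bounded by $Ar_j+cHA^{1/2}r_j^{1/2}$. Their sum over $j$ is $A\,o(1)$. Lemma \ref{lemA3} with $l=2$ and $m=\frac q{q-1}$ shows that the third term is at most $cAg_j$. By \eqref{lorentz} its sum is $A\,o(1)$ as well.

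We estimate the fourth term in two ways. Lemma \ref{lemA3} with $l=m=\frac32$ gives the bound $cA^{3/2}r_j^{1/2}=cA\Lambda^{1/2}2^{-j/2}$. On the other hand, let $\eta=\int_{-r_0^2}^0\int_{B_*}|\nabla u|^2=o(1)$. The Calder\'on--Zygmund and Gagliardo--Nirenberg inequalities yield
\[
\int_{Q_j}P^{3/2}\le c\int_{-r_j^2}^0\int_{B_*}|u|^3\le C\big(r_j^{1/2}\eta^{3/4}+r_j^2\big)=r_j^{1/2}o(1).
\]
So the fourth term is at most $A\min\{c\Lambda^{1/2}2^{-j/2},\,2^jo(1)\}$. For fixed $\Lambda$, its sum is $A\,o(1)$ by dominated convergence.

3. {\it Conclusion.} We have shown that $E_N/r_N\le A(cE/\Lambda+o(1))$. Choosing first $\Lambda$ large and then $r_0$ small, independently of $N$, we obtain \eqref{claim}. Since $B_{r_j}\subset U_j$, the first hypothesis of Lemma \ref{lemT} holds. By \eqref{cond3} and \eqref{lorentz},
\[
r_j\beta\big(B_{r_j},(-r_j^2,0)\big)\le cg_j+cKA^{1/2}r_j\to0\qquad\text{as }j\to\infty .
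\]
Thus $z_0$ is regular. \hfill$\Box$

\appendix
\section{Appendix}

Here we prove the estimates for the pressure and the interpolation inequality which were used above. The notation is that of \eqref{setup}.

\begin{lem}\label{lemA1}
Let $B_{2r}\times I\subset B_*'\times I_*$ and $A\ge1$, and assume \eqref{outer}. Then for a.e.\ $t\in I$ we have $\pi=\pi_1+\pi_2$ in $B_r$, where
\begin{equation}\label{split}
\|\pi_1\|_{L^m(\R^3)}\le c(m)\|u\|_{L^{2m}(B_{2r})}^2\quad(1<m\le3),\qquad\|\nabla\pi_2\|_{L^\infty(B_r)}\le cAr^{-3}+h(t).
\end{equation}
Furthermore, \eqref{energy} holds.
\end{lem}

{\bf Proof}: Let $\pi_1=\sum R_iR_k(u_iu_k1_{B_{2r}})$. The first estimate is the Calder\'on--Zygmund inequality. On $B_r$, a dyadic decomposition and \eqref{outer} give
\[
|\nabla(\pi_0-\pi_1)|\le c\int_{B_*\setminus B_{2r}}|u|^2|y|^{-4}dy\le cAr^{-3},
\]
which proves the second estimate.

Put $\omega(x)=r^{-1}W(x/r)$, and use \eqref{lei} with $\phi=\omega(x)\int_{-\infty}^t\gamma_I$. The term with $\partial_t\phi$ equals $\langle\cE(r,\cdot)\rangle_I$. For a.e.\ $t\in I$ the other terms satisfy
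\begin{align*}
\Big|\int|u|^2\Delta\omega\Big|&\le cAr^{-2},\\
\Big|\int(|u|^2+2\pi_1)u\cdot\nabla\omega\Big|&\le cr^{-2}(Ar)^{1/2}\|u\|^2_{L^4(B_{2r})},\\
\Big|\int\pi_2u\cdot\nabla\omega\Big|=\Big|\int\omega\,u\cdot\nabla\pi_2\Big|&\le c\big(Ar^{-3}+h(t)\big)A^{1/2}r .
\end{align*}
Integrating over $I$, we obtain \eqref{energy}. \hfill$\Box$

\vspace{0.3cm}
The next lemma is a local form of an inequality of Adams \cite{ad}. We include the short proof by Hedberg's method.

\begin{lem}\label{lemA2}
Let $v\in W^{1,2}(B_{4r})$ satisfy $\int_{B(y,\rho)\cap B_{4r}}|v|^2\le A\rho$ for all balls $B(y,\rho)$. Then
\[
\|v\|^2_{L^4(B_{2r})}\le cA^{1/2}\|\nabla v\|_{L^2(B_{4r})}+cAr^{-1/2}.
\]
\end{lem}

{\bf Proof}: Let $w=\zeta v$, where $\zeta\in C_c^\infty(B_{4r})$, $0\le\zeta\le1$, $\zeta=1$ on $B_{2r}$ and $|\nabla\zeta|\le c/r$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator. Comparing $w(y)$ with its mean over $B(y,\rho)$, we get for a.e.\ $y$ and all $\rho>0$
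\[
|w(y)|\le c\rho\,\mathcal M(\nabla w)(y)+cA^{1/2}\rho^{-1}.
\]
Minimizing over $\rho$ gives $|w|^2\le cA^{1/2}\mathcal M(\nabla w)$. Hence $\|w\|_{L^4}^2\le cA^{1/2}\|\nabla w\|_{L^2}$. Finally, $\|\nabla w\|_{L^2}\le\|\nabla v\|_{L^2(B_{4r})}+cA^{1/2}r^{-1/2}$. \hfill$\Box$

\begin{lem}\label{lemA3}
In the notation of Section \ref{secL}, assume that $E\le Ar_0$ and $E_i\le Ar_i$ for $0\le i\le j$. Let $1<m\le3$ and $l\ge1$ with $\frac2l+\frac3m\ge3$. Then
\[
\|P\|_{L^l(-r_j^2,0;L^m(U_j))}\le c(m)\,A\,r_j^{\frac2l+\frac3m-2}.
\]
\end{lem}

{\bf Proof}: Put $U_{-1}=B_*$ and $E_{-1}=E$. The set $U_{j-1}$ satisfies an interior cone condition with a cone of fixed aperture and of height comparable to $r_j$. Therefore
\[
\|u\|_{L^6(U_{j-1})}\le c\|\nabla u\|_{L^2(U_{j-1})}+cr_j^{-1}\|u\|_{L^2(U_{j-1})} .
\]
By interpolation and H\"older's inequality in time,
\[
\|u\|^2_{L^{2l}(-r_j^2,0;L^{2m}(U_{j-1}))}\le cE_{j-1}r_j^{\frac2l+\frac3m-3}\le cAr_j^{\frac2l+\frac3m-2}.
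\]
This bounds $|u|^2$. By the Calder\'on--Zygmund inequality it also bounds the part of $\pi_0$ generated by $u\otimes u\,1_{U_{j-1}}$.

The remaining sources lie in the sets $U_{k-1}\setminus U_k$ with $0\le k<j$. If $y\notin U_k$ and $x\in U_j$, then $|x-y|\ge r_k/4$, and hence
\[
\int_{U_j}|x-y|^{-3m}dx\le cr_j\int_{\R^2}(|x_h-y_h|+r_k)^{-3m}dx_h\le cr_jr_k^{2-3m}.
\]
By Minkowski's inequality, for a.e.\ $t\in(-r_j^2,0)$ the $L^m(U_j)$ norm of the remaining part of $\pi_0$ is at most
\[
c\sum_{k=0}^{j-1}r_j^{\frac1m}r_k^{\frac2m-3}E_{k-1}\le cAr_j^{\frac1m}\sum_{k=0}^{j-1}r_k^{\frac2m-2}\le c(m)Ar_j^{\frac3m-2}.
\]
Taking the $L^l$ norm in time completes the proof. \hfill$\Box$

\end{document}
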